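\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\E{\mathbb E}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\BB{\mathbb B}
\def\B{\mathscr B}\def\F{\mathscr F}\def\X{\mathscr X}
\def\<{\langle}\def\>{\rangle}\def\d{{\rm d}}\def\e{{\rm e}}
\def\ff{\frac}\def\vv{\varepsilon}\def\aa{\alpha}\def\bb{\beta}
\def\ga{\gamma}\def\LL{\Lambda}\def\si{\sigma}\def\tB{\tilde B}

\title{\bf Derivative Formula and Harnack Inequalities for Stochastic Navier-Stokes/Burgers Equations without Hyperdissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Bismut type formula and the log-Harnack inequality are proved for stochastic Navier-Stokes/Burgers equations with dissipation $\nu(-\Delta)^\ga$, for all $\nu>0$ and $\ga>\ff12$. On an explicit range of Sobolev spaces, the dimension-free Harnack inequality is obtained with every power $p>1$ and at every distance. The results cover the usual Burgers and 2D Navier-Stokes equations in $L^2$, and Markov selections of the 3D Navier-Stokes equation in the critical space $H^{1/2}$. Gradient estimates and heat kernel estimates follow.
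\end{abstract}

\noindent AMS subject classification: 60H15, 35Q30, 60J35.\\
Keywords: Bismut formula, Harnack inequality, coupling, Markov selection, stochastic Navier-Stokes equation.

\section{Introduction}

Let $H$ be the space of mean zero fields in $L^2(\T^d;\R^d)$, $\T^d=(\R/2\pi\Z)^d$, which are divergence free if $d\ge2$, and let $\mathbf P$ be the orthogonal projection onto $H$. Put $\LL=(-\Delta)^{1/2}$, and let $H^a$ be the corresponding Sobolev space with norm $\|u\|_a=\|\LL^au\|$. We study the equation
\begin{equation}\label{E}
\d X_t=Q\,\d W_t-\{LX_t+B(X_t)\}\d t,\qquad L=\nu\LL^{2\ga},\quad\nu>0.
\end{equation}
Here $B(u,v)=\mathbf P(u\cdot\nabla)v$, $B(u)=B(u,u)$, $W$ is a cylindrical Brownian motion on $H$, and $\LL^\bb Q$ is an isomorphism of $H$ for some $\bb$. For $\ga=1$ this is the Burgers equation ($d=1$) or the Navier-Stokes equation ($d\ge2$). We write $\tB(u,v)=B(u,v)+B(v,u)$.

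Wang and Xu \cite{WX} proved a Bismut formula and the Harnack inequality of \cite{W97} for \eqref{E} when $\ga>1+\ff d2$ and $\ff d2<\bb\le\ga-1$, with directions and distances in $H^{\bb+1}$. Wang, Wu and Xu \cite{WWX} observed that these arguments fail for the usual Burgers equation, and proved the weaker log-Harnack inequality for it under a lower bound on $\nu$; see \cite{DJP} for space-time white noise. For Navier-Stokes equations with degenerate noise, asymptotic log-Harnack inequalities are given in \cite{X,LWZ}. For $d=3$ and $\ga=1$, Lipschitz estimates in $H^2$ are known for particular noises \cite{DD,F}, and Markov selections are strong Feller \cite{FR}. Romito \cite{R} proved the strong Feller property in $H^\aa$ for $\aa>\ff12$, with a log-Lipschitz modulus in part of this range, and left the endpoint open. We know of no Harnack inequality with power for \eqref{E} with $\ga=1$, in any dimension. Our purpose is to prove such an inequality, together with a derivative formula, without hyperdissipation and without assuming global well-posedness.

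We work in $S:=H\cap H^\aa$ under the following assumptions.

\medskip\noindent{\bf(A1)} \ $\ga>\ff12$ and $\bb>\ff d2$.

\medskip\noindent{\bf(A2)} \ $\max\{-\ff12,\,1+\ff d2-2\ga\}\le\aa<\bb-(\ff d2-\ga)^+-(1-\ga)^+$.

\medskip\noindent The condition on $\bb$ says that $Q$ is Hilbert-Schmidt, and $1+\ff d2-2\ga$ is the scaling critical exponent. Let
$$z_t=\int_0^t\e^{-(t-t')L}Q\,\d W_{t'},\qquad \X_T=C([0,T];H^\aa)\cap L^2(0,T;H^{\aa+\ga}).$$
For $x\in H^\aa$, equation \eqref{E} has a unique maximal solution $(X^x_t)_{t<\zeta^x}$ with $X^x-z\in\X_T$ for all $T<\zeta^x$ (see the Appendix). We call it the regular solution.

Let $E$ be $H$, possibly with a cemetery point added. A \emph{Markov solution} consists of probability kernels $(P_T)_{T>0}$ on $E$ and, for each $x\in S$, an $E$-valued process $\xi^x$ defined together with $W$ on some probability space, such that for all $T>0$ and $f\in\B_b(E)$:

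\medskip\noindent{\bf(M1)} \ $\E f(\xi_T^x)=P_Tf(x)$, and $\xi^x_T=X^x_T$ a.s. on $\{T<\zeta^x\}$;

\medskip\noindent{\bf(M2)} \ $\E[f(\xi^x_T)\,|\,\xi^x_t,(W_{t'})_{t'\le t}]=P_{T-t}f(\xi^x_t)$ for almost every $t\in(0,T)$.

\medskip\noindent The global solution for $\ga\ge\ff{d+2}4$ and the Markov selections of \cite[Theorem 2.3]{R} for $d=3$, $\ga=1$ are examples. From now on a Markov solution is fixed.

Fix $s\in(\aa,\bb]$ with $s<\aa+2\ga-1$, and set $q=\ga+\bb-\aa$. For $K\ge1$ define
$$m_K(n)=n^\aa(1\wedge n/K)^{s-\aa},\qquad |u|_K=\|m_K(\LL)u\|.$$
These are equivalent norms on $H^\aa$, and
\begin{equation}\label{N}
|u|_K\downarrow0\ \text{ as }K\uparrow\infty,\qquad |u|_K\le K^{\aa-a}\|u\|_a\ \text{ for }a\in[\aa,s].
\end{equation}

The Bismut weight is built from a clock that runs faster when the noise is atypical. Fix $b,r$ with
\begin{equation}\label{P}\begin{split}
\max\{\tfrac d2,\ \aa+(1-\ga)^+\}&<b\le\min\{\bb,\ \aa+2\ga\},\\
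\max\{0,\ \aa+(1-\ga)^+,\ b+1-2\ga\}&<r<\min\{b,\ \bb+\ga-\tfrac d2\},
\end{split}\end{equation}
and with $b<\aa+2\ga$ if $\aa=1+\ff d2-2\ga$. By {\bf(A1)}-{\bf(A2)} this is possible with $b$ close to its lower bound. Let $\kappa=\ga+b-\aa$, and let $\BB=H^r\cap C(\T^d;\R^d)$ with norm $\|\cdot\|_r+\|\cdot\|_{L^\infty}$. Then $H^b\subset\BB$, and $z$ is continuous in $\BB$ by Kolmogorov's criterion. Choose $R_0$ with $\P(\sup_{t\le1}\|z_t\|_\BB\le R_0)\ge\ff12$. Write $(I\phi)_t=\int_0^t\e^{-(t-t')L}Q\phi_{t'}\d t'$ and
$$N_t=\inf\Big\{\|\phi\|_{L^2(0,1;H)}:\ \sup_{t'\le t}\|z_{t'}-(I\phi)_{t'}\|_\BB\le R_0\Big\},\qquad t\in[0,1].$$
Given $\vv>0$ and $K>1$, let
\begin{equation}\label{K}\begin{split}
&K_t=\min\{2^nK:\ n\in\Z_+,\ N_t\le\vv(2^nK)^\kappa\},\\
&\Theta_t=\int_0^tK_{t'}^{2\ga}\d t',\qquad\tau=\inf\{t:\Theta_t=1\}\le K^{-2\ga}.
\end{split}\end{equation}
For $t<\tau$ define $\ell_t\ge K_t$ and a finite rank operator $G_t$ by
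$$\ell_t^{2\ga}=\ff{\lambda K_t^{2\ga}}{1-\Theta_t},\qquad\lambda=1+\ff2\nu\Big(1+\ff q\ga\Big),\qquad G_t=\nu(\ell_t^{2\ga}-\LL^{2\ga})^+.$$
Finally, for $h\in S$ let $J^h$ solve the linear equation
\begin{equation}\label{J}
\dot J_t+(L+G_t)J_t+\tB(X_t^x,J_t)=0,\qquad J_0=h,\quad t<\tau.
\end{equation}
Unless otherwise stated, constants depend only on $d,\nu,\ga,\bb,Q,\aa,s,b,r$.

\begin{thm}\label{T1}
Assume {\bf(A1)} and {\bf(A2)}. There are constants $\vv\in(0,1)$ and $K_*>1$ with the following property. Let $T>0$, $x\in S$, and let $K$ satisfy
\begin{equation}\label{C}
K\ge K_*,\qquad K^{2\ga}T>1,\qquad|x|_K\le\vv,
\end{equation}
as every large $K$ does. Then $\tau<T\wedge\zeta^x$ a.s. For every $f\in\B_b(E)$, the function $P_Tf$ is Fr\'echet differentiable at $x$ in $(S,\|\cdot\|_\aa)$, and
\begin{equation}\label{B}
D_hP_Tf(x)=\E\bigg\{f(\xi_T^x)\int_0^\tau\<Q^{-1}G_tJ_t^h,\d W_t\>\bigg\},\qquad h\in S.
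\end{equation}
\end{thm}

\begin{cor}\label{C2}
Assume {\bf(A1)}, {\bf(A2)} and \eqref{C}, and let $f\in\B_b(E)$.
\begin{enumerate}
\item[$(1)$] For every $p>1$ and $h\in S$,
$$|D_hP_Tf(x)|\le C_pK^q|h|_K\,\big(P_T|f|^p(x)\big)^{1/p}.$$
\item[$(2)$] If $f\ge1$, $y\in S$ and $|x-y|_K\le\vv$, then
$$P_T\log f(x)\le\log P_Tf(y)+CK^{2q}|x-y|_K^2.$$
\item[$(3)$] The measures $P_T(y,\cdot)$, $y\in S$, are equivalent, and $y\mapsto P_T(y,\cdot)$ is locally Lipschitz from $(S,\|\cdot\|_\aa)$ to the total variation norm. In particular, $P_T$ is $H^\aa$-strong Feller.
\end{enumerate}
\end{cor}

For the Harnack inequality with power we need one more assumption.

\medskip\noindent{\bf(A3)} \ $\ga>\ff{d+2}6$ and $\aa\ge\bb-2\ga$, where the latter inequality is strict if $\bb=1+\ff d2$.

\medskip\noindent Under {\bf(A3)} we may, and do, take $b=\bb$ in \eqref{P}.

\begin{thm}\label{T3}
Assume {\bf(A1)}-{\bf(A3)}. There is a constant $\vv'\in(0,\vv]$ such that the following hold under \eqref{C}, for all positive $f\in\B_b(E)$.
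\begin{enumerate}
\item[$(1)$] If $\delta>0$, $h\in S$ and $|h|_K\le\vv'\delta$, then
$$|D_hP_Tf(x)|\le\delta\{P_T(f\log f)-(P_Tf)\log P_Tf\}(x)+\ff C\delta K^{2q}|h|_K^2P_Tf(x).$$
\item[$(2)$] If $p>1$, $y\in S$ and $|x-y|_K\le\vv'\ff{p-1}p$, then
\begin{equation}\label{H}
(P_Tf(x))^p\le(P_Tf^p(y))\exp\Big[\ff{Cp}{p-1}K^{2q}|x-y|_K^2\Big].
\end{equation}
\end{enumerate}
\end{thm}

By \eqref{N}, the conditions on $K$ can be met for \emph{all} $x,y\in S$, $T>0$ and $p>1$. If $x,y\in H\cap H^a$ with $a\in(\aa,s]$, then \eqref{N} also gives an explicit $K$, for which the exponent in \eqref{H} is at most
\begin{equation}\label{H'}
\ff{Cp\|x-y\|_a^2}{p-1}\bigg\{1+T^{-1-\ff{\bb-a}\ga}+\Big(\|x\|_a+\ff{p\|x-y\|_a}{p-1}\Big)^{\ff{2(\ga+\bb-a)}{a-\aa}}\bigg\}.
\end{equation}
The power of $T$ is the one that is optimal for the linear equation $B=0$.

\begin{cor}\label{C4}
Assume {\bf(A1)}-{\bf(A3)}, and let $\mu$ be an invariant probability measure with $\mu(S)>0$. For $x\in S$ and $T>0$, the measure $P_T(x,\cdot)$ has a density $p_T(x,\cdot)$ w.r.t. $\mu$ whose moments are all finite. More precisely, under \eqref{C} and for $p>1$,
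$$\bigg(\int p_T(x,y)^{\ff p{p-1}}\mu(\d y)\bigg)^{p-1}\le\ff{\exp[CK^{2q}]}{\mu\big(\{y\in S:|x-y|_K\le\vv'\ff{p-1}p\}\big)},$$
and the denominator is positive for large $K$.
\end{cor}

We do not know whether the condition $\aa\ge\bb-2\ga$ is needed for \eqref{E}. In particular, for the 2D Navier-Stokes equation with $\bb\ge2$, we prove the log-Harnack inequality on all of $H$, but \eqref{H} only on $H^\aa$. We do show that for every $\aa\in[0,\bb-2\ga)$ the Harnack inequality fails for a semilinear equation whose Lipschitz constant grows only linearly in one Fourier mode. So the condition cannot be removed by an argument that uses only the size of the linearized drift.

Several ingredients of the proof come from earlier work. Derivative formulas and Harnack inequalities were localized by a time change in \cite{Th,ATW}. Compensating a perturbation before a possible explosion is used in \cite{FR,HM18}. Feedback on low modes goes back to \cite{FP}, see also \cite{HM06,X}, and a gain that blows up at the coupling time appears in \cite{W11}. Gaussian isoperimetry is used to control linearized flows in \cite{CLL}. The additional step here is to tie the gain and the number of controlled modes to $N_t$. Under {\bf(A3)} this makes the cost of the coupling quadratic in $N_1$, which has a Gaussian tail.

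In Section 2 we specialize the results and estimate the nonlinearity. The proofs are given in Section 3, the counterexample in Section 4, and the facts on solutions in the Appendix.

\section{Stochastic Navier-Stokes/Burgers equations}

\begin{thm}\label{T2.1} Let $\nu>0$ and $\bb>\ff d2$.
\begin{enumerate}
\item[$(1)$] Let $\ga\ge\ff{d+2}4$, which includes $\ga=1$ for $d=1,2$. For the global solution, Theorem \ref{T1} and Corollary \ref{C2} hold with $S=H$. Theorem \ref{T3} holds with $S=H$ if $\bb<2\ga$, and otherwise with $S=H^\aa$ for all $\aa$ in the nonempty interval $\big(\bb-2\ga,\ \bb-(\ff d2-\ga)^+-(1-\ga)^+\big)$.
\item[$(2)$] Let $d=3$ and $\ga=1$. For every Markov selection of energy martingale solutions, Theorem \ref{T1} and Corollary \ref{C2} hold with $S=H^{1/2}$. Theorem \ref{T3} holds with $S=H^{1/2}$ if $\bb<\ff52$, and otherwise with $S=H^\aa$ for all $\aa\in(\bb-2,\bb-\ff12)$.
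\end{enumerate}
\end{thm}

\begin{proof}
Conditions {\bf(A1)}-{\bf(A3)} are immediate from the stated ranges, and {\bf(M1)}-{\bf(M2)} are verified in Proposition \ref{PA}.
\end{proof}

In the range of \cite[Theorem 2.1]{WX} one may take $\aa=-\ff12$ and $s=\bb$. Then \eqref{H} holds for all $x,y\in H$, and the small time rate $1/T$ holds for $x-y\in H^\bb$ instead of $H^{\bb+1}$. The constants in \cite{WX} are, however, explicit and grow more slowly in $\|x\|$.

We turn to the estimates on $B$. Write $m=m_K$, $\rho(n)=(K\vee n)^\ga$, and
$$(u,v)_K=\<m(\LL)u,m(\LL)v\>,\qquad[u]_K=|\rho(\LL)u|_K.$$
Thus $K^{2\ga}|u|_K^2\le[u]_K^2\le|\LL^\ga u|_K^2+K^{2\ga}|u|_K^2$. Fix
$$0<\si<\min\{2\ga-1,\ r-\aa,\ r+2\ga-1-b,\ s+2\ga-b\}.$$

\begin{lem}\label{L2} Uniformly in $K\ge1$,
\begin{align}
|(\tB(u,v),w)_K|&\le C\big(|u|_K[v]_K[w]_K+[u]_K|v|_K[w]_K+[u]_K[v]_K|w|_K\big),\label{b1}\\
|(\tB(u,v),w)_K|&\le CK^{-\si}\|u\|_r[v]_K[w]_K,\label{b2}\\
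|(\tB(u,v),v)_K|&\le CK^{\aa-b}\|u\|_b[v]_K^2,\label{b3}\\
|\<\LL^bB(u),\LL^bu\>|&\le CK^{\aa-b}\|u\|_b\|\rho(\LL)u\|_b^2,\label{b4}\\
|(\tB(u,v),w)_K|&\le CK^{\ga-\si+\aa-b}\|u\|_\BB\|v\|_\BB[w]_K.\label{b5}
\end{align}
\end{lem}

\begin{proof}
Write $u=\sum_{k\ne0}u_k\e^{{\rm i}k\cdot x}$ and $\Sigma_n(u)=\sum_{|k|\le n}|u_k|$. We use two elementary facts. First,
\begin{equation}\label{S}
\sum_{0<|k|\le n}|k|^{-2a}\le Cn^{2\theta}\quad\text{if }\theta\ge0\text{ and }\theta\ge\tfrac d2-a,\text{ not both with equality.}
\end{equation}
Second, if the positive weights $\psi,\psi_1,\psi_2$ change by at most a bounded factor on each interval $[n,2n]$, then
\begin{equation}\label{Y}
\sum_{\substack{k+l+j=0\\|k|\le|l|\wedge|j|}}\psi(|l|)|u_k||v_l||w_j|\le C\sup_{n\ge1}\ff{\psi(n)\Sigma_n(u)}{\psi_1(n)\psi_2(n)}\,\|\psi_1(\LL)v\|\,\|\psi_2(\LL)w\|.
\end{equation}
Indeed, $|l|/2\le|j|\le2|l|$ in this sum. One applies Young's convolution inequality on each dyadic shell in $l$, and then the Cauchy-Schwarz inequality over the shells.

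With the bilinear dot product on $\mathbb C^d$,
\begin{equation}\label{Fo}
(\tB(u,v),w)_K=(2\pi)^d\,{\rm i}\sum_{k+l+j=0}m(|j|)^2\{(u_k\cdot l)v_l+(v_l\cdot k)u_k\}\cdot w_j.
\end{equation}
The expression in braces has modulus at most $2|j||u_k||v_l|$. This follows from $u_k\cdot k=v_l\cdot l=0$ if $d\ge2$, and from $k+l=-j$ if $d=1$. Since $\aa\ge-\ff12$, the function $nm(n)^2$ is nondecreasing. We may therefore split \eqref{Fo} according to which of $u,v,w$ carries the lowest frequency, and apply \eqref{Y} with $\psi(n)=nm(n)^2$ to each part.

(a) Let $\theta=2\ga+\aa-1-s$. Then $\theta>0$ and $\theta\ge\ff d2-s$. By the Cauchy-Schwarz inequality and \eqref{S},
\begin{equation}\label{l1}
\Sigma_n(u)\le CK^{s-\aa}n^\theta|u|_K\ \ (n\le K),\qquad\Sigma_n(u)\le Cn^{2\ga-1}|u|_K\ \ (n\ge K).
\end{equation}
Hence $n\Sigma_n(u)\le C\rho(n)^2|u|_K$ for all $n$. Taking $\psi_1=\psi_2=m\rho$, the three parts of \eqref{Fo} give the three terms in \eqref{b1}.

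(b) Let $c\in\{r,b\}$. We claim that
\begin{equation}\label{l2}
n^{1-c}m(n)\rho(n)^{-1}\Sigma_n(v)\le CK^{\aa-c}[v]_K,\qquad n\ge1.
\end{equation}
For $n\le K$, \eqref{l1} bounds the left side by $CK^{-2\ga}n^{2\ga+\aa-c}[v]_K$, which suffices because $c\le\aa+2\ga$. For $n>K$, put $\theta'=c-\aa+\ga-1$, so that $\theta'>(\ga-1)^+$ by \eqref{P}. When $|k|>K$, {\bf(A2)} gives
$$|k|^{-2\aa-2\ga}\le|k|^{2(\ga-1)-d}\le K^{2(\ga-1-\theta')}|k|^{2\theta'-d}.$$
Together with \eqref{l1} for the modes $|k|\le K$, this yields $\Sigma_n(v)\le CK^{\ga-1-\theta'}n^{\theta'}[v]_K$. Since $n^{1-c}m(n)/\rho(n)=n^{-\theta'}$ and $\ga-1-\theta'=\aa-c$, the claim follows.

Now take $\psi_1(n)=n^c$ and $\psi_2=m\rho$ in \eqref{Y}. By \eqref{l2}, the parts of \eqref{Fo} in which $v$ or $w$ has the lowest frequency are at most $CK^{\aa-c}\|u\|_c[v]_K[w]_K$. For the remaining part, \eqref{S} gives
$$n\Sigma_n(u)\le Cn^{2\ga-\si}\|u\|_r\le CK^{-\si}\rho(n)^2\|u\|_r.$$
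This proves \eqref{b2}.

(c) For \eqref{b3} it remains to treat the region $|k|\le|l|\wedge|j|$ with $w=v$. The second term in the braces of \eqref{Fo} contains the factor $k$. In the first term we symmetrize in $l$ and $j$, and use $|(m^2)'(n)|\le Cm(n)^2/n$ to get
\begin{equation}\label{co}
\big|l\,m(|j|)^2+j\,m(|l|)^2\big|=\big|l\{m(|j|)^2-m(|l|)^2\}-k\,m(|l|)^2\big|\le C|k|\,m(|l|)^2.
\end{equation}
So \eqref{Y} applies with $\LL u$ in place of $u$ and with $\psi=m^2$. By \eqref{S} and the conditions on $b$,
\begin{equation}\label{l3}
\Sigma_n(\LL u)\le Cn^{2\ga+\aa-b}\|u\|_b\le CK^{\aa-b}\rho(n)^2\|u\|_b,
\end{equation}
which proves \eqref{b3}.

(d) After symmetrization in $l$ and $j$, the left side of \eqref{b4} is at most
$$C\sum_{k+l+j=0}\big|l|j|^{2b}+j|l|^{2b}\big|\,|u_k||u_l||u_j|.$$
The coefficient is at most $C\min(|k|,|l|,|j|)\max(|k|,|l|,|j|)^{2b}$. This follows as in \eqref{co} if $|k|$ is smallest, and from $2b\ge1$ otherwise. Now \eqref{Y} and \eqref{l3} give \eqref{b4}.

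(e) Since $r>0$, $H^r\cap L^\infty$ is an algebra (see e.g. \cite[Chapter 2]{BCD}). As $\tB$ is in divergence form, $\|\tB(u,v)\|_{r-1}\le C\|u\|_\BB\|v\|_\BB$. Moreover, $r>\aa+1-\ga$ implies
$$\sup_{n\ge1}n^{1-r}m(n)\rho(n)^{-1}\le K^{\aa-\ga}\max\{K^{1-r},K^{-s}\}\le K^{\ga-\si+\aa-b}.$$
This proves \eqref{b5}.
\end{proof}

\section{Proofs of Theorem \ref{T1} and consequences}

Let $(\F_t)$ be the augmented filtration of $W$. We begin with the clock.

\begin{lem}\label{L31}
The process $N_t$ is adapted, nondecreasing and left continuous, and the infimum defining it is attained. Moreover,
\begin{equation}\label{Bor}
\P(N_1>a)\le\e^{-a^2/2}\ \ (a\ge0),\qquad\E\,\e^{N_1^2/4}\le2.
\end{equation}
\end{lem}

\begin{proof}
The map $I:L^2(0,1;H)\to C([0,1];\BB)$ is bounded, since $H^\bb\subset\BB$. Balls in $L^2$ are weakly compact, and norms are weakly lower semicontinuous. Hence the infimum is attained, and $\{N_t\le a\}$ is a closed set of paths in $C([0,t];\BB)$. The same argument shows that $N_{t'}\le a$ for all $t'<t$ implies $N_t\le a$. Monotonicity is clear.

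Borell's inequality \cite{Bo} concerns a centered Gaussian measure on a separable Banach space, with Cameron-Martin unit ball $\mathscr K$. It states that if a Borel set $A$ has measure at least $\ff12$, then $A+a\mathscr K$ has measure at least $\Phi(a)$, where $\Phi$ is the standard normal distribution function. For the law of $z$ on $C([0,1];\BB)$ we have $\mathscr K=\{I\phi:\|\phi\|_{L^2}\le1\}$. Taking for $A$ the ball of radius $R_0$ gives the first bound in \eqref{Bor}. The second follows by integration.
\end{proof}

Consequently $K_t$ is an adapted, left continuous, nondecreasing step function, and
\begin{equation}\label{KN}
K_\tau\le K\vee2(N_1/\vv)^{1/\kappa}.
\end{equation}
Let $\tau_n=\sup\{t\le1:K_t\le2^nK\}$ and $\tau_{-1}=0$. These are stopping times, and $K_t=2^nK$ on $(\tau_{n-1},\tau_n]$.

In the next two lemmas $|\cdot|$ and $[\,\cdot\,]$ stand for $|\cdot|_{K_t}$ and $[\,\cdot\,]_{K_t}$, and $C$ does not depend on $\vv$. By \eqref{N}, the norm $|\cdot|$ can only decrease at a jump of $K_t$, so the jumps do not affect Gronwall's inequality or continuity arguments.

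\begin{lem}\label{L32}
Let $\vv$ be small enough and let $K_*=K_*(\vv)$ be large enough. Under \eqref{C}, a.s. $\zeta^x>\tau$, and $X^x=\bar z+u+v$ on $[0,\tau]$ with
\begin{equation}\label{dec}\begin{split}
&K_t^{-\si}(1+\|\bar z_t\|_\BB)^2\le\vv,\qquad\|u_t\|_b\le C\vv K_t^{b-\aa},\\
&\sup_{t\le\tau}|v_t|^2+\int_0^\tau[v_t]^2\d t\le C\vv^2.
\end{split}\end{equation}
\end{lem}

The decomposition need not be adapted, since it is used only in pathwise estimates.

\begin{proof}
(a) Choose $\phi^n$ with $\|\phi^n\|_{L^2}\le\vv(2^nK)^\kappa$ and $\|z-I\phi^n\|_\BB\le R_0$ on $[0,\tau_n]$. Let $\phi=\phi^n$ on $(\tau_{n-1},\tau_n]$, and let $\bar z=z-I\phi$. For $t\in(\tau_{n-1},\tau_n]$,
$$\bar z_t=(z-I\phi^n)_t-\sum_{j<n}\e^{-(t-\tau_j)L}(I\phi^j-I\phi^{j+1})_{\tau_j}.$$
Each $(I\phi^j-I\phi^{j+1})_{\tau_j}$ has norm at most $2R_0$. The operators $\e^{-tL}$ are uniformly bounded on $\BB$, because their kernels are periodizations of dilates of one integrable function on $\R^d$. Hence $\|\bar z_t\|_\BB\le C(1+n)\le C(1+\log K_t)$. This gives the first bound in \eqref{dec} when $K_*$ is large.

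Since $\Theta_\tau=1$, the set $(\tau_{j-1},\tau_j]\cap[0,\tau]$ has length at most $(2^jK)^{-2\ga}$. As $\kappa-\ga=b-\aa>0$, for $t\le\tau$ we obtain
\begin{equation}\label{ph}
\int_0^t\|\phi_{t'}\|\d t'\le\sum_{j:\,2^jK\le K_t}\vv(2^jK)^{\kappa-\ga}\le C\vv K_t^{b-\aa}.
\end{equation}

(b) Consider $\dot u+Lu+B(u)=Q\phi$ with $u_0=0$. By \eqref{b4} and $b\le\bb$, its Galerkin approximations satisfy
$$\ff12\ff\d{\d t}\|u\|_b^2+\nu\|u\|_{b+\ga}^2\le CK_t^{\aa-b}\|u\|_b\big(\|u\|_{b+\ga}^2+K_t^{2\ga}\|u\|_b^2\big)+C\|\phi\|\,\|u\|_b.$$
As long as $CK_t^{\aa-b}\|u\|_b\le\nu/2$, Gronwall's inequality, $\Theta_t\le1$ and \eqref{ph} give $\|u_t\|_b\le C\vv K_t^{b-\aa}$. For small $\vv$ the proviso therefore holds up to time $\tau$, and the approximations are also bounded in $L^2(0,\tau;H^{b+\ga})$. By the Aubin-Lions lemma, a subsequence converges to a solution $u\in\X_\tau$ satisfying the second bound in \eqref{dec}.

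(c) For $t<\tau\wedge\zeta^x$ let $v=X^x-\bar z-u=(X^x-z)+I\phi-u$. Then $v\in\X_t$, $v_0=x$, and
$$\dot v+Lv+B(v)+\tB(\bar z+u,v)+\tB(u,\bar z)+B(\bar z)=0.$$
By \eqref{b1}, \eqref{b2}, \eqref{b3}, \eqref{b5} and the first two bounds in \eqref{dec},
$$\ff12\ff\d{\d t}|v|^2+\nu[v]^2\le\nu K_t^{2\ga}|v|^2+C(|v|+\vv)[v]^2+C\vv K_t^\ga[v].$$
As long as $C(|v|+\vv)\le\nu/4$, it follows that
$$\ff\d{\d t}|v|^2+\nu[v]^2\le K_t^{2\ga}(2\nu|v|^2+C\vv^2).$$
Since $|x|_K\le\vv$ and $\Theta_t\le1$, we get $|v_t|^2+\nu\int_0^t[v]^2\le C\vv^2$. For small $\vv$ the proviso again persists. Thus $X^x-z$ belongs to $L^\infty H^\aa\cap L^2H^{\aa+\ga}$ on $[0,\tau\wedge\zeta^x)$, and Theorem \ref{TA} gives $\zeta^x>\tau$.
\end{proof}

Besides \eqref{J}, we consider its nonlinear version
\begin{equation}\label{Z}
\dot Z_t+(L+G_t)Z_t+\tB(X^x_t,Z_t)+B(Z_t)=0,\qquad Z_0=h,\quad t<\tau.
\end{equation}
Put $\eta_t=Q^{-1}G_tZ_t$ and $\bar\eta_t=Q^{-1}G_tJ_t^h$ for $t<\tau$, and put $Z_t=\eta_t=\bar\eta_t=0$ for $t\ge\tau$.

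\begin{lem}\label{L33}
Let $\vv$ be small enough and assume \eqref{C}. For $h\in S$, equation \eqref{J} has a unique solution on $[0,\tau)$, which is adapted, and
\begin{equation}\label{c1}
\int_0^\tau\|\bar\eta_t\|^2\d t\le CK_\tau^{2q}|h|_K^2.
\end{equation}
If $|h|_K\le\vv$, then \eqref{Z} also has a unique, adapted solution, $Z\in\X_t$ for all $t>0$, and
\begin{equation}\label{c2}
\int_0^t\|\eta_{t'}\|^2\d t'\le CK_t^{2q}|h|_K^2\ \ (t\le\tau),\qquad\int_0^\tau\|\eta_t-\bar\eta_t\|^2\d t\le CK_\tau^{2q}|h|_K^4.
\end{equation}
\end{lem}

\begin{proof}
The operators $G_t$ are bounded on compact subsets of $[0,\tau)$. By Theorem \ref{TA} it therefore suffices to prove a priori bounds.

We have $L+G_t=\nu(\ell_t\vee\LL)^{2\ga}$. Write $\{w\}=|(\ell_t\vee\LL)^\ga w|$, so that $\{w\}\ge[w]$ and $\{w\}\ge\ell_t^\ga|w|$. Let $\omega_t=(1-\Theta_t)^{-\nu\lambda/2}$, which solves $\dot\omega_t=\ff\nu2\ell_t^{2\ga}\omega_t$. By \eqref{dec} and \eqref{b1}-\eqref{b3},
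\begin{equation}\label{lin}
|(\tB(X^x,w),w)_{K_t}|\le C\vv[w]^2+C[v]\,|w|\,[w],
\end{equation}
while $|(B(Z),Z)_{K_t}|\le C|Z|[Z]^2$ by \eqref{b1}. So, as long as $C(\vv+|Z|)\le\nu/4$, we have $\ff\d{\d t}|Z|^2+\nu\{Z\}^2\le C[v]^2|Z|^2$, and hence
$$\ff\d{\d t}(\omega|Z|^2)+\ff\nu2\omega\{Z\}^2\le C[v]^2\omega|Z|^2.$$
Since $\int_0^\tau[v]^2\le C\vv^2$, for small $\vv$ this gives
\begin{equation}\label{ZE}
\omega_t|Z_t|^2+\ff\nu2\int_0^t\omega\{Z\}^2\le2|h|_K^2.
\end{equation}
In particular the proviso persists on $[0,\tau)$. As $\omega_t\to\infty$ and $K_\tau<\infty$, we have $Z_t\to0$ in $H^\aa$ when $t\uparrow\tau$. Thus $Z\in\X_t$ for all $t$. The same computation gives \eqref{ZE} for $J^h$, with no restriction on $h$.

The difference $D=Z-J^h$ solves \eqref{J} with zero initial value and right side $-B(Z)$. By \eqref{lin} and \eqref{b1},
$$\ff\d{\d t}(\omega|D|^2)\le C[v]^2\omega|D|^2+C\omega|Z|^2[Z]^2+C\omega[Z]^2|D|.$$
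For $t<\tau$ let $M=\sup_{[0,t]}\omega^{1/2}|D|$. Then \eqref{ZE} and $\omega\ge1$ give $M^2\le C|h|_K^4+C|h|_K^2M$. Therefore
\begin{equation}\label{DE}
\omega_t|D_t|^2\le C|h|_K^4.
\end{equation}

Finally, $n^\bb/m_{K_t}(n)$ is nondecreasing because $s\le\bb$, and $G_t$ vanishes on frequencies above $\ell_t\ge K_t$. By the choice of $\lambda$,
$$\|Q^{-1}G_tw\|^2\le C\ell_t^{2(\ga+q)}|w|^2\le C\ff{K_t^{2\ga+2q}}{(1-\Theta_t)^{1+q/\ga}}|w|^2\le CK_t^{2q}\,\dot\Theta_t\,\omega_t|w|^2.$$
Taking $w=J^h,Z,D$ and integrating, we obtain \eqref{c1} and \eqref{c2} from \eqref{ZE} and \eqref{DE}.
\end{proof}

From now on $\vv$ and $K_*$ are fixed. For $|h|_K\le\vv$, let $\eta^n=\eta1_{[0,\tau_n]}$, $A_n=\{\tau\le\tau_n\}$, and
$$R=\exp\bigg[\int_0^\tau\<\eta_t,\d W_t\>-\ff12\int_0^\tau\|\eta_t\|^2\d t\bigg].$$
Define $R^n$ in the same way with $\eta^n$ in place of $\eta$. By \eqref{c2},
\begin{equation}\label{cn}
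\int_0^\tau\|\eta_t^n\|^2\d t\le C(2^nK)^{2q}|h|_K^2,
\end{equation}
so $\E R^n=1$. Also $R^n=R$ on $A_n$, and $\P(A_n)\uparrow1$.

\begin{lem}\label{L34}
Assume \eqref{C}, and let $y=x+h\in S$ with $|h|_K\le\vv$. For nonnegative $f\in\B_b(E)$,
\begin{equation}\label{cp1}
P_Tf(y)\ge\E[Rf(\xi_T^x)].
\end{equation}
If $0\le f\le1$, then for every $n$,
\begin{equation}\label{cp2}
\big|P_Tf(y)-\E[R^nf(\xi_T^x)]\big|\le\E[R^n1_{A_n^c}].
\end{equation}
\end{lem}

\begin{proof}
Let $0\le f\le1$. By Girsanov's theorem, $\tilde W=W-\int_0^\cdot\eta^n_t\d t$ is a cylindrical $(\F_t)$-Brownian motion under $\Q=R^n\P$. Its stochastic convolution is $\tilde z=z-I\eta^n$.

Let $Y=X^x+Z$ on $[0,\zeta^x)$. On $A_n$, the process $Y-\tilde z=(X^x-z)+Z+I\eta$ belongs to $\X_t$ for $t<\zeta^x$, and \eqref{Z} shows that
$$\ff\d{\d t}(Y-\tilde z)+L(Y-\tilde z)+B(Y)=0.$$
By uniqueness, on $A_n$ the regular solution $X^y(\tilde W)$ driven by $\tilde W$ lives at least until $\zeta^x$ and equals $Y$. In particular,
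\begin{equation}\label{eq}
X^y_t(\tilde W)=X_t^x\quad\text{for }\tau\le t<\zeta^x,\text{ on }A_n.
\end{equation}

Since the strong Markov property is not assumed, we pass to time $T$ through martingales. For $w\in\{x,y\}$, on the probability space of $\xi^w$, the martingale $\E[f(\xi_T^w)|\F_t]$ has a continuous $[0,1]$-valued version. This version is a nonanticipating functional $M^w_t(W)$ of the Brownian path, and $M^w_0=P_Tf(w)$. By {\bf(M1)} and {\bf(M2)}, there is a countable dense set of times $t\in(0,T)$ such that, for both values of $w$,
\begin{equation}\label{Mw}
M_t^w(W)=P_{T-t}f(X_t^w(W))\quad\text{a.s. on }\{t<\zeta^w(W)\}.
\end{equation}
This identity involves only the law of $W$, so it also holds for $\tilde W$ under $\Q$.

By \eqref{eq} and \eqref{Mw}, a.s. on $A_n$ we have $M^y_t(\tilde W)=M^x_t(W)$ for a dense set of $t$ in the nonempty interval $(\tau,T\wedge\zeta^x)$. By continuity, $M^y_\tau(\tilde W)=M^x_\tau(W)$ on $A_n$. Now $M^y(\tilde W)$ is a bounded $(\F_t)$-martingale under $\Q$, and $R1_{A_n}$ is $\F_\tau$-measurable. Hence
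$$P_Tf(y)=\E[R^nM_\tau^y(\tilde W)]=\E[R1_{A_n}f(\xi_T^x)]+\E[R^n1_{A_n^c}M^y_\tau(\tilde W)].$$
This gives \eqref{cp2}. Dropping the last term and letting $n\to\infty$ gives \eqref{cp1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $\tau\le K^{-2\ga}<T$, and $\tau<\zeta^x$ by Lemma \ref{L32}. By \eqref{Bor} and \eqref{KN},
\begin{equation}\label{mom}
\E K_\tau^a\le C_aK^a,\qquad a>0.
\end{equation}
So, by \eqref{c1}, the right side of \eqref{B} is a bounded linear functional of $h$.

In the rest of this proof constants may depend on $K$. Let $0\le f\le1$, and let $\delta=|h|_K>0$ be small. Take the largest $n$ with $(2^nK)^q\le\delta^{-1/4}$. By \eqref{cn} and \eqref{Bor},
$$\int_0^\tau\|\eta_t^n\|^2\d t\le C\delta^{3/2},\qquad\P(A_n^c)\le\exp\big[-\delta^{-\kappa/(2q)}/C\big]\le C\delta^4.$$
Let $R^n_t=\E[R^n|\F_t]$. The first bound and Doob's inequality give $\E\sup_t|R_t^n-1|^2\le C\delta^{3/2}$. Since $\d R^n_t=R^n_t\<\eta^n_t,\d W_t\>$, it follows that
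$$\E\bigg|R^n-1-\int_0^\tau\<\eta_t^n,\d W_t\>\bigg|^2\le C\delta^3,\qquad\E[R^n1_{A_n^c}]\le C\delta^2.$$
Moreover, by \eqref{c1}, \eqref{c2} and \eqref{mom},
$$\E\int_0^\tau\|\eta_t^n-\bar\eta_t\|^2\d t\le\E\int_0^\tau\|\eta_t-\bar\eta_t\|^2\d t+\E\bigg[1_{A_n^c}\int_0^\tau\|\bar\eta_t\|^2\d t\bigg]\le C\delta^4.$$
Inserting these estimates in \eqref{cp2}, we arrive at
$$\bigg|P_Tf(x+h)-P_Tf(x)-\E\bigg\{f(\xi^x_T)\int_0^\tau\<\bar\eta_t,\d W_t\>\bigg\}\bigg|\le C|h|_K^{3/2}.$$
Since $|h|_K\le\|h\|_\aa$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
(1) Apply the H\"older and Burkholder-Davis-Gundy inequalities to \eqref{B}, and use \eqref{c1} and \eqref{mom}.

(2) By \eqref{cp1} and Jensen's inequality,
$$\log P_Tf(y)\ge\E\log R+P_T\log f(x)=P_T\log f(x)-\ff12\E\int_0^\tau\|\eta_t\|^2\d t.$$
Now use \eqref{c2} and \eqref{mom}.

(3) By the variational formula for entropy, (2) bounds the relative entropy of $P_T(x,\cdot)$ w.r.t. $P_T(y,\cdot)$ by $CK^{2q}|x-y|_K^2$. Any two points of $S$ are admissible for large $K$, which gives the equivalence. If $|x|_K\le\vv/2$, then the same $K$ serves for all pairs in the $\|\cdot\|_\aa$-ball of radius $\vv/2$ about $x$. Pinsker's inequality then gives the Lipschitz bound.
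\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Now $b=\bb$, so $\kappa=q$. By \eqref{KN}, \eqref{c1} and \eqref{c2}, each of $V=\int_0^\tau\|\bar\eta_t\|^2\d t$ and, for $|h|_K\le\vv$, $V=\int_0^\tau\|\eta_t\|^2\d t$ satisfies
$$V\le C_0|h|_K^2(K^{2q}+N_1^2).$$
By \eqref{Bor} and Jensen's inequality, $\E\,\e^{cN_1^2}\le2^{4c}$ for $0\le c\le\ff14$. Hence
\begin{equation}\label{exp}
\E\,\e^{aV}\le\exp\big[4C_0aK^{2q}|h|_K^2\big]\quad\text{if }a\ge0\text{ and }C_0a|h|_K^2\le\tfrac14.
\end{equation}
Take $\vv'=\vv\wedge(8C_0)^{-1/2}$. We also use the bound $\E\,\e^{M}\le(\E\,\e^{2\<M\>})^{1/2}$ for continuous martingales starting at zero.

(1) Let $M=\int_0^\tau\<\bar\eta_t,\d W_t\>$. By \eqref{B} and the entropy inequality \cite[Lemma 2.4]{ATW},
$$D_hP_Tf(x)\le\delta\{P_T(f\log f)-(P_Tf)\log P_Tf\}(x)+\delta P_Tf(x)\log\E\,\e^{M/\delta}.$$
Apply \eqref{exp} with $a=2/\delta^2$, and then replace $h$ by $-h$.

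(2) Let $h=y-x$. By H\"older's inequality and \eqref{cp1},
$$(P_Tf(x))^p\le\E[Rf^p(\xi_T^x)]\,\big(\E R^{-\ff1{p-1}}\big)^{p-1}\le P_Tf^p(y)\,\big(\E R^{-\ff1{p-1}}\big)^{p-1}.$$
The Cauchy-Schwarz inequality and the exponential supermartingale give
$$\E R^{-\ff1{p-1}}\le\bigg(\E\exp\bigg[\ff{p+1}{(p-1)^2}\int_0^\tau\|\eta_t\|^2\d t\bigg]\bigg)^{1/2}.$$
For $a=\ff{p+1}{(p-1)^2}$ we have $C_0a|h|_K^2\le2C_0\vv'^2\le\ff14$. So \eqref{exp} applies and yields \eqref{H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Let $\Gamma_K=\{y\in S:|x-y|_K\le\vv'\ff{p-1}p\}$. By \eqref{N}, $\Gamma_K\uparrow S$, so $\mu(\Gamma_K)>0$ for large $K$. Integrating \eqref{H} over $\Gamma_K$ and using invariance, we get
$$(P_Tf(x))^p\,\mu(\Gamma_K)\le\e^{CK^{2q}}\mu(f^p).$$
The assertion follows by $L^p$ duality.
\end{proof}

\section{An example below the threshold $\aa=\bb-2\ga$}

Let $\nu=1$ and $Q=\LL^{-\bb}$. For $j\ge0$ choose a unit eigenvector $e_j$ of $\LL$ with eigenvalue $2^j$, and write $u^j=\<u,e_j\>$.

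\begin{prp}
Let $0\le\aa<\bb-2\ga$. There is a map $F:H^\aa\to H^\aa$ with
$$\|F(u)-F(v)\|_\aa\le C(1+|u^0|)\|u-v\|_\aa$$
and a point $x\in H^\aa$ with the following property. For the semigroup of $\d X_t=Q\,\d W_t+\{F(X_t)-LX_t\}\d t$ and for every $p>1$, there is no constant $C'$ such that $(P_1f(x))^p\le C'P_1f^p(0)$ for all bounded $f\ge0$.
\end{prp}

\begin{proof}
Fix $a\in(\aa,\bb-2\ga)$, and put $a_j=2^{-ja}$ and $\lambda_j=2^{2\ga j}$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
$$F(u)=u^0\sum_{j\ge1}a_j\chi(u^j/a_j)e_j,\qquad x=11\sum_{j\ge1}a_je_j.$$
The Lipschitz bound holds because $a>\aa$. The equation is globally well posed, since $X^0$ is an Ornstein-Uhlenbeck process.

Let $U^j=\<z,e_j\>$. By It\^o's formula, $\exp[\ff{\lambda_j}2(4^{j\bb}(U_t^j)^2-t)]$ is a supermartingale. Hence
$$\P\Big(\sup_{t\le1}|U^j_t|\ge a_j\Big)\le\pi_j:=\exp\Big[\ff{\lambda_j}2-\ff12\lambda_j^{1+(\bb-a)/\ga}\Big].$$
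Starting from $0$, we have $X^j=U^j$ until $U^j$ reaches $a_j$. So $\Gamma_j=\{u:u^j\ge a_j\}$ satisfies $P_1(0,\Gamma_j)\le\pi_j$.

Now start from $x$, and let $g(t)=5\lambda_j(1\wedge\lambda_jt)$. Since $\int_0^1(g'+g)^2\le C\lambda_j^3$, the Cameron-Martin formula and symmetry give
$$\P\Big(\sup_{t\le1}|X_t^0-g(t)|\le1\Big)\ge\e^{-C\lambda_j^3}.$$
Suppose that this event and the independent event $\{\sup_{t\le1}|U_t^j|<a_j\}$ both occur. The process $V=X^j-U^j$ solves $\dot V=-\lambda_jV+X^0a_j\chi(X^j/a_j)$. For $t\le1/\lambda_j$ we have $\dot V\ge-\lambda_jV-a_j$, so $V\ge(11/\e-1)a_j>3a_j$. Afterwards $X^0\ge4\lambda_j$, so $\dot V>0$ whenever $V=3a_j$. Thus $X_1^j\ge2a_j$, and
$$P_1(x,\Gamma_j)\ge(1-\pi_j)\e^{-C\lambda_j^3}.$$
Since $1+(\bb-a)/\ga>3$, we conclude that $P_1(x,\Gamma_j)^p/P_1(0,\Gamma_j)\to\infty$ for every $p$.
\end{proof}

\section{Appendix}

We verify the facts on solutions that were used above.

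\begin{thm}\label{TA}
Assume {\bf(A1)} and {\bf(A2)}. Let $z\in C([0,T];\BB)$ and $g\in L^2(0,T;H^\aa)$, and let $(G_t)_{t\le T}$ be a bounded measurable family of radial Fourier multipliers. For $v_0\in H^\aa$, the equation
\begin{equation}\label{A}
\dot v+(L+G_t)v+B(z+v)=g
\end{equation}
has a unique maximal solution in the class $\X$, which is a nonanticipating Borel function of the data. If the solution belongs to $L^\infty(0,T';H^\aa)\cap L^2(0,T';H^{\aa+\ga})$ for some $T'<T$, then it extends beyond $T'$. The same statements hold for the equation $\dot J+(L+G_t)J+\tB(z+w,J)=0$ with $w\in\X_T$.
\end{thm}

The case $G=g=0$ gives the regular solution of \eqref{E}. Equation \eqref{Z} is the case $v=X^x+Z-z$, $g=G_t(X^x-z)$.

\begin{proof}
On $[0,K^{-2\ga}]$ put $\|v\|_*=\sup_t|v_t|_K+(\int[v_t]_K^2\d t)^{1/2}$. For a forcing term $F$, let $\|F\|^*$ be the infimum of
$$\int|F_1|_K\,\d t+\bigg(\int|\rho(\LL)^{-1}F_2|_K^2\,\d t\bigg)^{1/2}$$
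over all decompositions $F=F_1+F_2$. The equation $\dot v+Lv=F$ has a unique solution in $\X$. It satisfies the energy identity, and $\|v\|_*\le C(|v_0|_K+\|F\|^*)$.

The splitting in the proof of \eqref{b1} gives $\|\tB(u,v)\|^*\le C\|u\|_*\|v\|_*$. By \eqref{b2} and \eqref{b5},
$$\|\tB(z,v)\|^*\le CK^{-\si}\sup_t\|z_t\|_\BB\|v\|_*,\qquad\|B(z)\|^*\le CK^{-\si}\sup_t\|z_t\|_\BB^2.$$
Also $\|Gv\|^*\le K^{-2\ga}\sup_t\|G_t\|\,\|v\|_*$. As $K\to\infty$, we have $|v_0|_K\to0$, $\|g\|^*\to0$, and $\|w\|_*\to0$ for each fixed $w\in\X_T$. So for large $K$, the Picard map of either equation is a contraction on a small $\|\cdot\|_*$-ball, and this ball contains any given solution in $\X$. This proves local existence, uniqueness and measurability.

If $v\in L^\infty H^\aa\cap L^2H^{\aa+\ga}$ on $[0,T')$, the same estimates show that $\dot v+Lv\in L^1H^\aa+L^2H^{\aa-\ga}$. Thus $v\in\X_{T'}$, and the solution can be restarted at $T'$.
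\end{proof}

\begin{prp}\label{PA} Assume {\bf(A1)} and {\bf(A2)}.
\begin{enumerate}
\item[$(1)$] If $\aa\ge0$, the regular solution killed at $\zeta^x$ is a Markov solution.
\item[$(2)$] If $\ga\ge\ff{d+2}4$, then \eqref{E} is globally well posed in $H$, and its solution is a Markov solution.
\item[$(3)$] If $d=3$ and $\ga=1$, every Markov family of energy martingale solutions in the sense of \cite[Theorem 2.3]{R} is a Markov solution.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Since $z_t\in H^\aa$, uniqueness shows that $X^x_{t+\cdot}$ is the regular solution starting at $X_t^x$ and driven by $W_{t+\cdot}-W_t$. This gives the Markov property.

(2) The value $\aa=0$ satisfies {\bf(A2)}. The proofs of \eqref{b2} and \eqref{b5} remain valid for $s=\aa=0$ and $b<2\ga$, and then $(\cdot,\cdot)_K=\<\cdot,\cdot\>$. Let $v=X^x-z$, and take $K$ large depending on $\sup_{t\le T}\|z_t\|_\BB$. Since $\<B(v),v\>=0$, we get
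$$\ff\d{\d t}\|v\|^2+\nu\|v\|_\ga^2\le C(\omega,T)(1+\|v\|^2),\qquad t<T\wedge\zeta^x.$$
So $\zeta^x=\infty$ by Theorem \ref{TA}. For any other admissible $\aa$, the regular solution agrees with this one during its lifetime, by uniqueness in the larger of the two classes.

(3) For such a family, $W$ is adapted to the canonical process $\xi$, and the Markov property holds at almost every time. This gives {\bf(M2)}. Moreover, $\xi-z\in L^\infty_{loc}H\cap L^2_{loc}H^1$ satisfies the energy inequality from time $0$.

Since $\aa\ge\ff12$, for $T<\zeta^x$ we have $X^x-z\in C([0,T];H^{1/2})\cap L^2(0,T;H^{3/2})$. Hence $X^x\in L^4(0,T;L^6)$, and $X^x-z$ is an admissible test function in the equation for $\xi-z$. We combine the resulting identity with the energy inequality for $\xi-z$ and the energy identity for $X^x-z$, as in Serrin's argument (used in \cite{R} for $\aa>\ff12$). For $D=\xi-X^x$ this gives
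$$\ff12\|D_t\|^2+\nu\int_0^t\|D\|_1^2\le\int_0^t\<B(D,D),X^x\>\le C\int_0^t\|D\|^{1/2}\|D\|_1^{3/2}\|X^x\|_{L^6}.$$
Young's and Gronwall's inequalities yield $D=0$ on $[0,\zeta^x)$, which proves {\bf(M1)}.
\end{proof}

\end{document}
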